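\documentclass[a4paper,reqno,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\OO}{\Omega}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pa}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}_2}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
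\newcommand{\cl}{\operatorname{cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\bs}{{\tiny $\blacksquare$}}

\title{\bf Universal Cauchy kernels for slice regular functions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the Cauchy integral formula of Ghiloni and Perotti from products of smooth planar domains to all bounded domains invariant under conjugations, and we determine the real alternative $^*$-algebras that have a universal Cauchy kernel. In two or more variables, a slice regular kernel reproducing by pointwise multiplication exists if and only if $(IJ)a=I(Ja)$ for all imaginary units $I,J$ and all elements $a$. In particular, the octonions have none. Octonionic kernels do exist if the boundary values are first multiplied by weights that do not depend on the function. One weight suffices on product domains, two suffice on every domain, and both numbers are optimal.

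\vspace{.5em}

\noindent\emph{2020 MSC:} Primary 30G35; Secondary 32A26; 32A30; 17D05

\noindent\emph{Keywords:} Slice regular functions; Cauchy integral formula; Reproducing kernels; Octonions; Real alternative algebras; Peirce decomposition
\end{abstract}

\tableofcontents

\section{Introduction}

Slice regular functions originate in the work of Gentili and Struppa on quaternions \cite{GS} and of Colombo, Sabadini and Struppa on Clifford algebras \cite{CSS}. By means of stem functions, Ghiloni and Perotti defined them over an arbitrary real alternative $^*$-algebra $A$ of finite dimension, first in one variable \cite{GP11} and later in several variables \cite{GP}.

The theory of \cite{GP} culminates in a Cauchy integral formula, which is subject to two restrictions. The domain of integration is the distinguished boundary of a product of planar domains with $\mathscr C^1$ boundaries. Moreover, a \emph{universal} kernel, that is, a slice regular kernel which does not depend on the function $f$ and multiplies its values pointwise, is obtained only when $A$ is associative. In that case the formula is
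\begin{equation}\label{eq:GP}
f(x)=(2\pi)^{-n}\int_{\partial^*E}C(x,y)\,J^{-n}dy\,f(y).
\end{equation}
For the other algebras the integrand is a slice product in which $f$ takes part.

Here we remove the first restriction and find the exact form of the second. We prove a Cauchy formula with slice regular kernel on every bounded domain invariant under conjugations, with no assumption of smoothness or pseudoconvexity. We then show that, for $n\geq2$, a universal kernel exists if and only if any two imaginary units of $A$ associate with every element of $A$. This condition is strictly weaker than associativity. When it fails, no choice of kernel, of measure or of set of integration can succeed. For the octonions $\oo$ it fails, but we obtain formulas of the shape \eqref{eq:GP} by integrating over finitely many products of different slices and replacing $J^{-n}dy$ with suitable weights. We also determine how many weights are needed.

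Let us compare these results with earlier work. Integral representations in several Clifford variables were presented in \cite{GP12}, and volume Cauchy formulas in one variable over associative algebras in \cite{GP13}. Ren and Yang \cite{RY} proved a Bochner--Martinelli formula on $\mathscr C^1$ domains for quaternionic and octonionic variables lying in a common slice; its kernel is not slice regular if $n\geq2$. The Bochner--Martinelli formula of Xu, Ding and Wang \cite{XDW} concerns monogenic functions, which form a different class. The difficulty caused by non-associativity is well known. Ghiloni \cite{Gh} observes that his octonionic Cauchy integrands do not factor as a kernel times the boundary data, Xu and Sabadini \cite{XS} use an operator-valued kernel, and Colombo, Krau{\ss}har and Sabadini \cite{CKS} study reproducing kernels in one octonionic variable. We know of no earlier result that excludes all possible kernels or that characterizes the algebras having one. The complex analytic tool behind our existence results is the abstract Cauchy--Weil theorem of Gleason \cite{Gl} and Bungart \cite{Bu1,Bu2}; see also Hinrichsen \cite{Hi}. Given that theorem, the passage to arbitrary domains is short, and most of our work concerns non-associativity.

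The paper is organized as follows. The rest of the Introduction fixes the notation, recalls what we need from \cite{GP} and states the results. Section~\ref{sec:cauchy} contains the Cauchy formula on arbitrary domains. In Section~\ref{sec:algebras} we derive an algebraic identity from the existence of a universal kernel, and we solve it by means of the Peirce decomposition. Section~\ref{sec:oct} deals with the octonions.

\subsection{Preliminaries}

Let $A$ be a finite dimensional real alternative algebra with unity $1\neq0$ and with a real linear anti-involution $a\mapsto a^c$. Thus the associator $(a,b,c):=(ab)c-a(bc)$ is alternating and, by Artin's theorem, any two elements generate an associative subalgebra. We write $L_a\in\End(A)$ for left multiplication by $a$, where $\End(A)$ is the space of real linear endomorphisms of $A$. The set of \emph{imaginary units} and the \emph{quadratic cone} are
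\[
\cS_A:=\{J\in A:J^c=-J,\ J^2=-1\},\qquad
Q_A:=\textstyle\bigcup_{J\in\cS_A}\C_J,
\]
where $\C_J$ is the image of the map $\phi_J:\C\to A$, $\phi_J(\alpha+i\beta):=\alpha+J\beta$. Since $L_J^2=-\id$, the map $c\mapsto L_c$ is multiplicative on $\C_J$. We denote by $W$ the real span of $Q_A$, and we set
\[
\LL:=\operatorname{span}_\R\{L_vL_{v'}:v,v'\in W\}
=\operatorname{span}_\R\{\id,\ L_I,\ L_IL_J:I,J\in\cS_A\}.
\]

\begin{definition}
We call $A$ \emph{$\cS$-associative} if $(I,J,a)=0$ for all $I,J\in\cS_A$ and $a\in A$. \bs
\end{definition}

\subsection{The several variables slice function theory}

The facts in this subsection come from \cite[\S\S2.1, 2.2, 2.5, 3.2]{GP}. Let $\pa(n)$ be the set of subsets of $\{1,\ldots,n\}$. Given $z\in\C^n$, with $z_h=\alpha_h+i\beta_h$, and $H\in\pa(n)$, let $\overline z^H$ be the point obtained by conjugating the coordinates $z_h$ with $h\in H$.

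\begin{assumption}
We always suppose that $\cS_A\neq\emptyset$ and that $D$ is a non-empty bounded open subset of $\C^n$, invariant under all the maps $z\mapsto\overline z^H$. We call $D$ a domain, although it need not be connected. Its closure is $\cl(D)$.
\end{assumption}

For $I=(I_1,\ldots,I_n)\in(\cS_A)^n$ and $K=\{k_1<\ldots<k_p\}\in\pa(n)$, put
\[
\phi_I(z):=(\phi_{I_1}(z_1),\ldots,\phi_{I_n}(z_n)),\qquad
L_{I,K}:=L_{I_{k_1}}\cdots L_{I_{k_p}},\qquad L_{I,\emptyset}:=\id.
\]
If $J\in\cS_A$, we also write $\phi_J$ for $\phi_{(J,\ldots,J)}$. Let $E$ be one of the sets $D$, $\cl(D)$, $\partial D$, and let $\OO_E:=\bigcup_I\phi_I(E)$. A \emph{stem function} on $E$ is a family $F=(F_K)_{K\in\pa(n)}$ of maps from $E$ to a finite dimensional real vector space, such that $F_K(\overline z^H)=(-1)^{|K\cap H|}F_K(z)$. If the components $F_K$ are $A$-valued, then $F$ induces the \emph{slice function} $f=\I(F):\OO_E\to A$ given by
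\begin{equation}\label{eq:slice}
\textstyle f(\phi_I(z))=\sum_{K}L_{I,K}F_K(z),
\end{equation}
and the \emph{representation formula} holds:
\begin{equation}\label{eq:rep}
\textstyle L_{I,K}F_K(z)=2^{-n}\sum_{H}(-1)^{|K\cap H|}f(\phi_I(\overline z^H)).
\end{equation}
Sums over $K$ or $H$ run through $\pa(n)$. The slice tensor product of $f$ with a constant $a\in A$ is $f\odot a:=\I((F_Ka)_K)$.

A stem function on $D$ is \emph{holomorphic} if it is of class $\mathscr C^1$ and
\begin{equation}\label{eq:CR}
\partial_{\alpha_h}F_K=\partial_{\beta_h}F_{K\cup\{h\}},\qquad
\partial_{\beta_h}F_K=-\partial_{\alpha_h}F_{K\cup\{h\}}\qquad\text{whenever }h\notin K.
\end{equation}
In this case $\I(F)$ is called \emph{slice regular}. Fix $J\in\cS_A$. For any function $g:D\to A$, the formula
\begin{equation}\label{eq:ext}
\textstyle F_K(z):=2^{-n}J^{-|K|}\sum_H(-1)^{|K\cap H|}g(\overline z^H)
\end{equation}
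defines the only stem function with $\I(F)\circ\phi_J=g$. It is holomorphic if and only if $g$ is holomorphic for the complex structure $L_J$ on $A$. In particular, the components of a holomorphic stem function are harmonic, hence real analytic.

We use the following spaces.
\begin{itemize}
\item $\mc A(\OO_D,A)$ consists of the slice functions on $\OO_{\cl(D)}$ whose stem function is continuous on $\cl(D)$ and holomorphic on $D$.
\item $\mc O(D)$ consists of the holomorphic functions $D\to\C$, and $\mc H(D)$ of the holomorphic stem functions with real components. Both carry the topology of locally uniform convergence.
\item $\mc O_c(D)$ and $\mc H_c(D)$ consist of the elements of $\mc O(D)$ and $\mc H(D)$ that extend continuously to $\cl(D)$.
\end{itemize}
By \eqref{eq:ext} with $A=\C$, the map $F\mapsto\sum_Ki^{|K|}F_K$ identifies $\mc H(D)$ with a closed real subspace of $\mc O(D)$.

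\subsection{Universal Cauchy formulas}

Let $(T,\tau)$ be a finite measure space. A family $G(\cdot,t)$, $t\in T$, of holomorphic functions or holomorphic stem functions on $D$ is \emph{admissible} if $G(z,\cdot)$ is measurable for each $z$, and $t\mapsto\sup_{z\in Z}|G(z,t)|$ is integrable for each compact $Z\subset D$. By the Cauchy estimates, the integral of such a family against a bounded measurable function can be differentiated under the integral sign. A \emph{slice regular kernel} is a function $C:\OO_D\times T\to A$ with $C(\cdot,t)=\I(G(\cdot,t))$ for an admissible family $G$.

\begin{definition}\label{def:universal}
Let $d\in\N=\{0,1,\ldots\}$. A \emph{universal Cauchy formula of depth $d$} on $\OO_D$ consists of a finite measure space $(T,\tau)$, a slice regular kernel $C$, a bounded measurable map $\xi=(\xi_1,\ldots,\xi_n):T\to\OO_{\cl(D)}$ and bounded measurable \emph{weights} $\nu_1,\ldots,\nu_d:T\to A$ such that
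\begin{equation}\label{eq:universal}
f(x)=\int_TC(x,t)\,\big(\Lambda(t)f(\xi(t))\big)\,d\tau(t),\qquad
\Lambda(t):=L_{\nu_1(t)}\cdots L_{\nu_d(t)},
\end{equation}
for all $f\in\mc A(\OO_D,A)$ and $x\in\OO_D$. If $d=0$, then $\Lambda(t)=\id$.

We speak of a \emph{boundary} formula if $\xi(T)\subset\OO_{\partial D}$. The formula is \emph{slicewise} if, for each $t$, all the $\xi_h(t)$ and $\nu_r(t)$ belong to one plane $\C_J$, which may depend on $t$. \bs
\end{definition}

Formula \eqref{eq:GP} is of the slicewise type and has depth one: $\xi$ parametrizes $\partial^*E\subset(\C_J)^n$ and $\nu_1=J^{-n}\dot\xi_1\cdots\dot\xi_n$. Our results can be summarized in one statement.

\begin{theorem}\label{thm:summary}
The following hold.
\begin{itemize}
\item[$(\mr i)$] For every $A$, every $D$ and every $J\in\cS_A$, there are a finite measure $\mu$ on the Shilov boundary $S$ of $\mc O_c(D)$ and a slice regular kernel $C$ such that
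\[
f(x)=\int_S\big(C(\cdot,w)\odot f(\phi_J(w))\big)(x)\,d\mu(w)
\]
for all $f\in\mc A(\OO_D,A)$ and $x\in\OO_D$. If $A$ is $\cS$-associative, then the integrand is the pointwise product $C(x,w)f(\phi_J(w))$.
\item[$(\mr{ii})$] Conversely, let $n\geq2$. If some $\OO_D$ has a universal Cauchy formula which has depth zero or is slicewise, then $A$ is $\cS$-associative.
\item[$(\mr{iii})$] Let $n\geq2$ and $A=\oo$. For every $D$, the least depth of a universal Cauchy formula on $\OO_D$ is one or two. It is one if $D$ is a product of planar domains, and it is two for a suitable polynomial polyhedron.
\end{itemize}
\end{theorem}

Point $(\mr i)$ is proved in Theorems \ref{thm:general} and \ref{thm:Sass}, point $(\mr{ii})$ in Theorem \ref{thm:char}, and point $(\mr{iii})$ in Theorems \ref{thm:oct} and \ref{thm:polyhedron}.

\section{Cauchy integral formula on arbitrary domains}\label{sec:cauchy}

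\subsection{Some preparations}

The next lemma is a variant of the theorem of Gleason and Bungart \cite{Gl,Bu1,Bu2}. We include a proof because Section~\ref{sec:oct} requires this real linear form.

\begin{lemma}\label{lem:kernel}
Let $X$ be a non-empty compact metric space and let $\mc E$ be a real subspace of $\mathscr C^0(X,\R^N)$, with the supremum norm. Let $\mc Y$ be a closed real subspace of $\mc O(D)$ or of $\mc H(D)$, and let $\Pi:\mc E\to\mc Y$ be real linear and continuous. Then there are a finite Borel measure $\mu$ on $X$ and admissible families $k_1(\cdot,w),\ldots,k_N(\cdot,w)\in\mc Y$, $w\in X$, such that
\[
(\Pi u)(z)=\sum_{r=1}^N\int_Xk_r(z,w)u_r(w)\,d\mu(w)\quad\text{for all $u\in\mc E$ and $z\in D$.}
\]
\end{lemma}
\begin{proof}
It is enough to treat $\mc Y\subset\mc O(D)$. Choose polydiscs $P_j$, $j\in\N$, with centers $p_j$, radii $\rho_j>0$ and closures in $D$, such that the concentric polydiscs $P'_j$ of radii $\rho_j/2$ cover $D$. On $P_j$ write
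\[
\textstyle(\Pi u)(z)=\sum_{\ell\in\N^n}c_{j,\ell}(u)\,\rho_j^{-|\ell|}(z-p_j)^\ell .
\]
The Cauchy estimates give $|c_{j,\ell}(u)|\leq\kappa_j\|u\|_\infty$, with $\kappa_j$ independent of $\ell$. Apply the Hahn--Banach and Riesz theorems to the real and imaginary parts of $c_{j,\ell}$. We obtain probability measures $\mu_{j,\ell}$ on $X$ with $|c_{j,\ell}(u)|\leq2\kappa_j\int|u|\,d\mu_{j,\ell}$. The measure $\mu:=\sum_{j,\ell}2^{-j-|\ell|}\mu_{j,\ell}$ is finite, and $|\Pi u|\leq2^{j+1}\kappa_j\int|u|\,d\mu$ on $P'_j$. Hence for each compact $Z\subset D$ there is a constant $\kappa_Z$ with
\begin{equation}\label{eq:L2}
\textstyle\sup_Z|\Pi u|\leq\kappa_Z\|u\|_{L^2(\mu)}\quad\text{for all }u\in\mc E.
\end{equation}

Let $(u^m)_m$ be an orthonormal basis, finite or countable and made of elements of $\mc E$, of the closure of $\mc E$ in $L^2(\mu,\R^N)$. By \eqref{eq:L2}, $\sum_m|(\Pi u^m)(z)|^2\leq2\kappa_Z^2$ on $Z$. Therefore the series
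\[
\textstyle\sum_m(\Pi u^m)(z)\,u^m(w)
\]
converges in $L^2(Z\times X)$ for each compact $Z\subset D$. The supremum of a holomorphic function on $Z$ is controlled by its $L^2$ norm on a compact neighborhood of $Z$. So the partial sums form a Cauchy sequence for each of the seminorms $s\mapsto(\int_X\sup_{z\in Z}|s(z,w)|^2d\mu)^{1/2}$. By a diagonal argument, a subsequence converges locally uniformly in $z$ for all $w$ outside a Borel null set. Let $(k_1,\ldots,k_N)$ be its limit, extended by zero on that null set. These families are admissible, and $k_r(\cdot,w)\in\mc Y$ because $\mc Y$ is closed. Finally,
\[
\textstyle\sum_r\int_Xk_r(z,w)u_r(w)\,d\mu=\sum_m(\Pi u^m)(z)\langle u,u^m\rangle_{L^2(\mu)}=(\Pi u)(z),
\]
where the last equality follows from \eqref{eq:L2}.
\end{proof}

Let $S\subset\partial D$ be the Shilov boundary of $\mc O_c(D)$, the smallest closed set on which every element of $\mc O_c(D)$ attains its maximum modulus.

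\begin{corollary}[Gleason, Bungart]\label{cor:GB}
There are a finite Borel measure $\mu$ on $S$ and an admissible family $k(\cdot,w)\in\mc O(D)$ such that
\begin{equation}\label{eq:complex}
g(z)=\int_Sk(z,w)g(w)\,d\mu(w)\quad\text{for all $g\in\mc O_c(D)$ and $z\in D$.}
\end{equation}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:kernel} to the map $(\RE g,\IM g)|_S\mapsto g$. This gives $g=\int_S(k_1\RE g+k_2\IM g)\,d\mu$. The same formula for $ig$ gives $g=\int_S(ik_1\IM g-ik_2\RE g)\,d\mu$. The average of the two is \eqref{eq:complex} with $k=\frac12(k_1-ik_2)$.
\end{proof}

\subsection{The general case}

\begin{definition}\label{def:C}
Let $J\in\cS_A$ and let $(\mu,k)$ be any pair as in Corollary \ref{cor:GB}. Put
\[
\textstyle k_K(z,w):=2^{-n}i^{-|K|}\sum_H(-1)^{|K\cap H|}k(\overline z^H,w).
\]
The \emph{slice Cauchy kernel} associated with $k$ and $J$ is the function $C:\OO_D\times S\to A$ given by
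\[
\textstyle C(\phi_I(z),w):=\sum_KL_{I,K}\,\phi_J(k_K(z,w)).\ \text{ \bs}
\]
\end{definition}

By \eqref{eq:ext}, $C(\cdot,w)$ is the slice regular function with $C(\phi_J(z),w)=\phi_J(k(z,w))$. The stem functions $(\phi_J(k_K(\cdot,w)))_K$ form an admissible family, so $C$ is a slice regular kernel.

\begin{theorem}\label{thm:general}
For all $f\in\mc A(\OO_D,A)$ and $x\in\OO_D$, we have
\begin{equation}\label{eq:general}
f(x)=\int_S\big(C(\cdot,w)\odot f(\phi_J(w))\big)(x)\,d\mu(w).
\end{equation}
\end{theorem}
\begin{proof}
Regard $A$ as a complex vector space by means of $L_J$. The function $g:=f\circ\phi_J$ is continuous on $\cl(D)$ and holomorphic on $D$. Applying \eqref{eq:complex} to its coordinates in a complex basis, we get $g(z)=\int_S\phi_J(k(z,w))g(w)\,d\mu(w)$. Insert this equality in \eqref{eq:ext}. The stem function $F$ of $f$ then satisfies
\[
F_K(z)=\int_S\phi_J(k_K(z,w))\,g(w)\,d\mu(w).
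\]
For $a\in A$ we have
\begin{equation}\label{eq:Ca}
\textstyle(C(\cdot,w)\odot a)(\phi_I(z))=\sum_KL_{I,K}\big(\phi_J(k_K(z,w))\,a\big).
\end{equation}
Thus \eqref{eq:general} follows from \eqref{eq:slice}.
\end{proof}

\begin{examples}
$(1)$ Let $D$ be a product of planar domains with $\mathscr C^1$ boundaries, and let \eqref{eq:complex} be the iterated Cauchy formula. Then \eqref{eq:general} is the general formula of \cite[\S3.10]{GP}, because the two integrands are slice functions that agree on $\phi_J(D)$.

$(2)$ Let $D$ be the unit ball of $\C^n$, let $\mu$ be the normalized surface measure and let $k(z,w)=(1-\sum_hz_h\overline w_h)^{-n}$. Then
\[
C(x,w)=\sum_{\ell\in\N^n}\frac{(n-1+|\ell|)!}{(n-1)!\,\ell!}\;
x_1^{\ell_1}\Big(x_2^{\ell_2}\big(\cdots\big(x_n^{\ell_n}\phi_J(\overline w^{\,\ell})\big)\cdots\big)\Big).\ \text{ \bs}
\]
\end{examples}

\subsection{The $\cS$-associative case}

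The following lemma is in the spirit of the results of Bruck and Kleinfeld \cite{BK} on associative subrings.

\begin{lemma}\label{lem:Sass}
Suppose that $A$ is $\cS$-associative. Then $L_{I,K}(va)=(L_{I,K}v)a$ for all $I\in(\cS_A)^n$, $K\in\pa(n)$, $v\in Q_A$ and $a\in A$.
\end{lemma}
\begin{proof}
Let $V$ be the space of all $v\in A$ such that $(J,v,a)=0$ for all $J\in\cS_A$ and $a\in A$. By hypothesis $Q_A\subset V$. Let $v\in V$ and $J,J'\in\cS_A$. The Teichm\"uller identity, which holds in every algebra, reads
\[
(Ja,J',v)-(J,aJ',v)+(J,a,J'v)=J(a,J',v)+(J,a,J')v.
\]
Since the associator is alternating, all the terms other than $(J,a,J'v)$ vanish. Hence that term vanishes too, and $J'v\in V$. As $J(va)=(Jv)a$ for $v\in V$, induction on $|K|$ gives the assertion for all $v\in V$.
\end{proof}

\begin{theorem}\label{thm:Sass}
Suppose that $A$ is $\cS$-associative. For all $f\in\mc A(\OO_D,A)$ and $x\in\OO_D$, we have
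\[
f(x)=\int_SC(x,w)\,f(\phi_J(w))\,d\mu(w).
\]
In particular, $\OO_D$ has a slicewise boundary formula of depth zero.
\end{theorem}
\begin{proof}
By \eqref{eq:Ca} and Lemma \ref{lem:Sass}, $(C(\cdot,w)\odot a)(x)=C(x,w)a$. Now apply Theorem \ref{thm:general}.
\end{proof}

\begin{examples}\label{ex:Sass}
$(1)$ Associative algebras are $\cS$-associative. The octonions and the split octonions $\HH\oplus\HH\ell$ are not, since $(i,j,\ell)\neq0$.

$(2)$ Let $N_0$ be the free real alternative algebra without unity on three generators, modulo the products of length at least four. Equip it with the anti-involution fixing the generators. The associator of the generators is homogeneous of degree three, and it is nonzero in the free algebra because $\oo$ is not associative. Hence $A:=\C\otimes(\R\oplus N_0)$, with the tensor product involution, is not associative. If $\lambda\in\C$, $m\in\C\otimes N_0$ and $(\lambda+m)^2=-1$, then $\lambda=\pm i$ and $m=-m^2/(2\lambda)$. Since $m$ is nilpotent, $m=0$. Thus $\cS_A=\{\pm i\}$, and both $A$ and $A\times\HH$ are $\cS$-associative. \bs
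\end{examples}

\section{Algebras with a universal Cauchy kernel}\label{sec:algebras}

\begin{assumption}
In this section $n\geq2$, unless otherwise stated.
\end{assumption}

\subsection{An algebraic consequence of a Cauchy formula}

Suppose that $\OO_D$ has a universal Cauchy formula \eqref{eq:universal}, with $C(\cdot,t)=\I(G(\cdot,t))$. We test it on the polynomials
\[
f(x)=p(x_1)\big(q(x_2)a\big),\qquad p,q\in\R[X],\ a\in A.
\]
The stem function of $f$ is $(F_Ka)_K$, where $F_K=0$ for $K\not\subset\{1,2\}$ and
\begin{equation}\label{eq:F}
\begin{aligned}
F_\emptyset&=\RE p(z_1)\RE q(z_2),&\quad F_{\{1\}}&=\IM p(z_1)\RE q(z_2),\\
F_{\{2\}}&=\RE p(z_1)\IM q(z_2),&F_{\{1,2\}}&=\IM p(z_1)\IM q(z_2).
\end{aligned}
\end{equation}
Fix a real basis $(b_j)_j$ of $A$ and write $G_K=\sum_jg_{K,j}b_j$, with $g_{K,j}$ real-valued. Define
\begin{equation}\label{eq:M}
M_{K,j}(z):=\int_Tg_{K,j}(z,t)\,\Lambda(t)L_{p(\xi_1(t))}L_{q(\xi_2(t))}\,d\tau(t)\in\End(A).
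\end{equation}
For each $j$, the family $(M_{K,j})_K$ is a holomorphic stem function. Set $\partial:=\partial_{\alpha_1}\partial_{\alpha_2}$.

\begin{lemma}\label{lem:identity}
For all $z\in D$, $\Theta\in\LL$ and $a\in A$, we have
\begin{equation}\label{eq:identity}
\textstyle\sum_j(\Theta b_j)\big(\partial M_{\emptyset,j}(z)\,a\big)=\partial F_\emptyset(z)\,\Theta a.
\end{equation}
\end{lemma}
\begin{proof}
At the point $x=\phi_I(z)$, formula \eqref{eq:universal} says that
\[
\textstyle\sum_K\sum_j(L_{I,K}b_j)(M_{K,j}(z)a)=\sum_KF_K(z)L_{I,K}a.
\]
This holds for all $I\in(\cS_A)^n$. Replacing each $I_h$ with $\sigma_hI_h$, where $\sigma_h=\pm1$, multiplies the $K$-th term on both sides by $\prod_{h\in K}\sigma_h$. These functions of $\sigma$ are linearly independent. Hence, for each $K$,
\begin{equation}\label{eq:termwise}
\textstyle\sum_j(L_{I,K}b_j)(M_{K,j}(z)a)=F_K(z)L_{I,K}a.
\end{equation}
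For $K=\emptyset,\{1\},\{2\},\{1,2\}$, let $\partial_K$ be respectively $\partial_{\alpha_1}\partial_{\alpha_2}$, $\partial_{\beta_1}\partial_{\alpha_2}$, $\partial_{\alpha_1}\partial_{\beta_2}$, $\partial_{\beta_1}\partial_{\beta_2}$. By \eqref{eq:CR}, $\partial_KM_{K,j}=\partial M_{\emptyset,j}$ and $\partial_KF_K=\partial F_\emptyset$. Applying $\partial_K$ to \eqref{eq:termwise}, we obtain \eqref{eq:identity} for $\Theta=\id$, $L_{I_1}$, $L_{I_2}$ and $L_{I_1}L_{I_2}$. As $I$ varies, these operators span $\LL$.
\end{proof}

\subsection{Left multiplications of octonions}

Let $e_0=1,e_1,\ldots,e_7$ be the standard orthonormal basis of $\oo$, with scalar product $\langle\cdot,\cdot\rangle$. Let $\mc V_k\subset\End(\oo)$ be the span of the products of exactly $k$ operators $L_I$ with $I\in\cS_\oo$, so that $\mc V_0=\R\,\id$. Since $L_I^2=-\id$, we have $\mc V_k\subset\mc V_{k+2}$. The next lemma is classical.

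\begin{lemma}\label{lem:Clifford}
For $A=\oo$, we have $\LL=\R\,\id\oplus\mathfrak{so}(8)$, and $\mc V_k+\mc V_{k+1}=\End(\oo)$ for all $k\geq2$.
\end{lemma}
\begin{proof}
The operators $L_{e_1},\ldots,L_{e_7}$ are orthogonal, skew-symmetric and pairwise anticommuting. Consider a product of $m$ distinct ones, with $1\leq m\leq6$. It anticommutes with each of its factors if $m$ is even, and with each of the remaining operators if $m$ is odd. So its trace is zero. It follows that the $64$ ordered products of at most three distinct $L_{e_r}$ are pairwise orthogonal for the Hilbert--Schmidt product, and hence form a basis of $\End(\oo)$. The $28$ products with one or two factors are skew-symmetric, so they form a basis of $\mathfrak{so}(8)$. Both assertions follow.
\end{proof}

In particular, the linear functional
\begin{equation}\label{eq:omega}
\omega(M):=\langle Me_0,e_0\rangle-\langle Me_1,e_1\rangle
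\end{equation}
vanishes on $\LL$. We extend $\langle\cdot,\cdot\rangle$ complex bilinearly to $\oo_\C:=\oo\otimes\C$, and $\omega$ accordingly.

\begin{lemma}\label{lem:unique}
Let $O$ be the real algebra $\oo$ or the complex algebra $\oo_\C$. Let $\lambda$ be a scalar and let $M_0,\ldots,M_7$ be linear endomorphisms of $O$. Suppose that $\sum_{j=0}^7(\Theta e_j)(M_ja)=\lambda\,\Theta a$ for all $a\in O$ and all skew-symmetric $\Theta$. Then $M_ja=\lambda\langle e_j,a\rangle e_0$ for all $j$ and $a$. In particular, $\omega(M_0)=\lambda$.
\end{lemma}
\begin{proof}
Fix $a$ and put $c_j:=M_ja-\lambda\langle e_j,a\rangle e_0$. Then $\sum_j(\Theta e_j)c_j=0$. For $r\neq s$, take the operator $\Theta$ that sends $e_r$ to $e_s$, sends $e_s$ to $-e_r$ and kills the other basis vectors. We get $e_sc_r=e_rc_s$. The case $s=0$ gives $c_r=e_rc_0$. The case $(r,s)=(1,2)$ then gives $L_{e_2}L_{e_1}c_0=L_{e_1}L_{e_2}c_0$. Since $L_{e_1}$ and $L_{e_2}$ are invertible and anticommute, $c_0=0$. Hence all the $c_j$ vanish.
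\end{proof}

\subsection{Peirce decomposition}

We need three facts from the structure theory of alternative algebras; see \cite[Ch.~III]{Sch}. Let $B$ be a finite dimensional complex alternative algebra with unity. Let $\varepsilon_1\in B$ be an idempotent and let $\varepsilon_2:=1-\varepsilon_1$.
\begin{itemize}
\item[(P1)] $B$ is the direct sum of the spaces $B_{rs}:=\{b\in B:\varepsilon_rb=b=b\varepsilon_s\}$, $r,s\in\{1,2\}$. We have $B_{rs}B_{st}\subset B_{rt}$, $B_{12}B_{12}\subset B_{21}$ and $B_{21}B_{21}\subset B_{12}$. All the other products of two such spaces are zero. Moreover, $b^2=0$ for $b\in B_{12}$.
\item[(P2)] The intersection $N$ of the kernels of the homomorphisms of $B$ onto simple algebras is a nilpotent ideal. Each simple quotient of $B$ is associative or isomorphic to $\oo_\C$.
\item[(P3)] If $B=\oo_\C$ and $\varepsilon_1\neq0,1$, then $B_{rr}=\C\varepsilon_r$, $\dim B_{12}=3$, and the product induces an isomorphism $\bigwedge^2B_{12}\to B_{21}$.
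\end{itemize}
We write $b_{rs}$ for the component of $b$ in $B_{rs}$. By (P1) and the alternative law, the map $(v,v',y)\mapsto v(v'y)$ is alternating on $B_{12}$.

\begin{proposition}\label{prop:algebra}
Suppose that there are finitely many $b_j\in A$ and $M_j\in\LL$ such that
\begin{equation}\label{eq:star}
\textstyle\sum_j(\Theta b_j)(M_ja)=\Theta a\quad\text{for all $\Theta\in\LL$ and $a\in A$.}
\end{equation}
Then $A$ is $\cS$-associative.
\end{proposition}
\begin{proof}
Let $B:=A\otimes\C$ and $W_\C:=W\otimes\C$. Identity \eqref{eq:star} extends to all $a\in B$ and $\Theta\in\LL\otimes\C$. Fix $J\in\cS_A$ and consider the Peirce decomposition of $B$ for the idempotents
\[
\varepsilon_1:=\tfrac12(1-iJ),\qquad\varepsilon_2:=\tfrac12(1+iJ).
\]
They belong to $W_\C$, and $J=i(\varepsilon_1-\varepsilon_2)$. Put $U:=W_\C\cap B_{12}$. Our aim is to show that $UB_{12}=0$.

\emph{Step I: $W_\C$ is closed under commutators, and $v_{12}\in U$ for all $v\in W_\C$.}
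Let $\gamma_\theta:=\cos\theta+J\sin\theta$. By Artin's theorem, $\gamma_\theta I\gamma_\theta^{-1}\in\cS_A$ for all $I\in\cS_A$. Hence $W_\C$ is stable under $v\mapsto\gamma_\theta v\gamma_\theta^{-1}$. Differentiating at $\theta=0$, we find $Jv-vJ\in W_\C$. This applies to every imaginary unit in place of $J$, which proves the first claim. The second follows by taking a Fourier coefficient in
\[
\gamma_\theta v\gamma_\theta^{-1}=v_{11}+v_{22}+e^{2i\theta}v_{12}+e^{-2i\theta}v_{21}.
\]

\emph{Step II: there are finitely many $c_k\in B_{12}$ and $v_k,v'_k\in U$ such that}
\begin{equation}\label{eq:key}
\textstyle uy=\sum_k(uc_k)\big(v_k(v'_ky)\big)\quad\text{for all $u\in U$ and $y\in B_{12}$.}
\end{equation}
Take $\Theta:=L_uL_{\varepsilon_1}$. By (P1), $\Theta b=ub_{12}\in B_{21}$ for all $b\in B$. So \eqref{eq:star} with $a=y$ reads $uy=\sum_j(u(b_j)_{12})(M_jy)$. If $m\in B_{21}$ and $b\in B$, then $(mb)_{21}=mb_{11}$. Taking components in $B_{21}$, we obtain
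\[
\textstyle uy=\sum_j\big(u(b_j)_{12}\big)(M_jy)_{11}.
\]
Each $M_j$ is a sum of operators $L_vL_{v'}$ with $v,v'\in W$. We have $v'y=v'_{11}y+v'_{12}y+v'_{21}y$, and the three terms lie in $B_{12}$, $B_{21}$ and $B_{22}$ respectively. The only products of Peirce spaces that contribute to $B_{11}$ are $B_{11}B_{11}$ and $B_{12}B_{21}$. Therefore $(v(v'y))_{11}=v_{12}(v'_{12}y)$. By Step~I, $v_{12},v'_{12}\in U$, and \eqref{eq:key} follows.

\emph{Step III: $v(v'y)\in N$ for all $v,v'\in U$ and $y\in B_{12}$.}
Suppose not. By (P2), there is a homomorphism $\pi$ of $B$ onto a simple algebra $O$ that does not kill one of these products. Then $\pi(\varepsilon_1)\neq0,1$, and $\pi(B_{rs})=O_{rs}$, where $O_{rs}$ refers to the idempotent $\pi(\varepsilon_1)$. In an associative algebra $O_{12}O_{12}=0$, so we can assume that $O=\oo_\C$. Since $v(v'y)$ is alternating, $\dim\pi(U)\geq2$. By (P3), two cases remain.

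Suppose that $\dim\pi(U)=2$. Choose $u,y\in U$ with linearly independent images. Then $\pi(v_k(v'_ky))=0$ for all $k$, because an alternating trilinear map vanishes on a plane. By \eqref{eq:key}, $\pi(u)\pi(y)=0$, which contradicts (P3).

Suppose that $\pi(U)=O_{12}$. The commutator of two elements of $O_{12}$ is twice their product. By Step~I and (P3), $\pi(W_\C)$ contains $O_{21}$. It also contains $\pi(\varepsilon_1)$ and $\pi(\varepsilon_2)$, so $\pi(W_\C)=O$. The operators in $\LL\otimes\C$ preserve $\ker\pi$. By Lemma \ref{lem:Clifford}, the operators they induce on $O$ are exactly those of $\C\,\id\oplus\mathfrak{so}(8,\C)$. Apply $\pi$ to \eqref{eq:star} and expand each $\pi(b_j)$ in the basis $e_0,\ldots,e_7$. We obtain operators $M'_0,\ldots,M'_7\in\C\,\id\oplus\mathfrak{so}(8,\C)$ that satisfy the hypothesis of Lemma \ref{lem:unique} with $\lambda=1$. Thus $\omega(M'_0)=1$, whereas $\omega$ vanishes on $\C\,\id\oplus\mathfrak{so}(8,\C)$. This is again a contradiction.

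\emph{Step IV: conclusion.}
Let $P$ be the span of the products $uy$ with $u\in U$ and $y\in B_{12}$. By Steps II and III, $P\subset PN$. Iterating, $P\subset(\cdots((PN)N)\cdots)N$, and $P=0$ because $N$ is a nilpotent ideal.

Now let $I\in\cS_A$ and $a\in A$. By (P1),
\[
(I,J,a)=2i\,(I,\varepsilon_1,a)=2i\,(I_{21}a_{21}-I_{12}a_{12}).
\]
By Step~I, $I_{12}a_{12}\in P=0$. The complex conjugation of $B=A\otimes\C$ is a ring automorphism that fixes $I$ and $a$ and exchanges $B_{12}$ with $B_{21}$. Hence $I_{21}a_{21}=0$ too, and $(I,J,a)=0$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:char}
Let $n\geq2$. For every $D$, the following conditions are equivalent.
\begin{itemize}
\item[$(\mr i)$] $A$ is $\cS$-associative.
\item[$(\mr{ii})$] $\OO_D$ has a universal Cauchy formula of depth zero.
\item[$(\mr{iii})$] $\OO_D$ has a slicewise universal Cauchy formula of some depth.
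\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:Sass}, $(\mr i)$ implies $(\mr{ii})$ and $(\mr{iii})$. Assume $(\mr{ii})$ or $(\mr{iii})$, and take $p=q=X$ in \eqref{eq:F} and \eqref{eq:M}. The operator $\Lambda(t)L_{\xi_1(t)}L_{\xi_2(t)}$ belongs to $\LL$ for every $t$. Indeed, in case $(\mr{ii})$ we have $\Lambda(t)=\id$, and in case $(\mr{iii})$ the operator is $L_c$ for some $c\in Q_A$. So the functions $M_{\emptyset,j}$ and their derivatives take values in $\LL$. Moreover, $\partial F_\emptyset=\partial(\alpha_1\alpha_2)=1$. At any point $z\in D$, Lemma \ref{lem:identity} gives \eqref{eq:star} with $M_j:=\partial M_{\emptyset,j}(z)$. Proposition \ref{prop:algebra} now yields $(\mr i)$.
\end{proof}

The proof shows that, if $A$ is not $\cS$-associative, then a formula as in $(\mr{ii})$ or $(\mr{iii})$ cannot even reproduce all the monomials $x_1(x_2a)$.

\begin{remark}
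$(1)$ The hypothesis $n\geq2$ is needed. Let $n=1$, let $D$ be the unit disc and let $f\in\mc A(\OO_D,A)$, with $f(x)=\sum_mx^ma_m$ on $\OO_D$. The cosine part of the Fourier series of $f(\phi_J(e^{i\theta}))$ is $\sum_m\cos(m\theta)a_m$. Summing the series $1+2\sum_{m\geq1}x^m\cos(m\theta)$, we get the slice form of the classical Schwarz formula:
\[
f(x)=\frac1{2\pi}\int_0^{2\pi}\big((1-2x\cos\theta+x^2)^{-1}(1-x^2)\big)f(\phi_J(e^{i\theta}))\,d\theta.
\]
It has depth zero and holds in every $A$.

$(2)$ The slice regularity of the kernel is needed as well. Let $D$ be the unit polydisc. Then $f(\phi_I(z))$ is the iterated Poisson integral of $w\mapsto f(\phi_I(w))$. Choose a finite set $\Sigma\subset\cS_A$ whose affine hull contains $\cS_A$. By \eqref{eq:slice}, $f(\phi_I(w))$ is affine in each $I_h$. So it is a real linear combination of the values $f(\phi_{I'}(w))$, $I'\in\Sigma^n$, with coefficients depending only on $I$. In every $A$, this gives a pointwise reproducing formula with a real-valued kernel, which is not slice regular. \bs
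\end{remark}

For some algebras, weights do not help either.

\begin{example}\label{ex:none}
Let $A=\HH\oplus\HH\eta$ be the Cayley--Dickson double of $\HH$ with parameter zero:
\[
(a+b\eta)(a'+b'\eta):=aa'+(b'a+b\,\overline{a'})\eta,\qquad(a+b\eta)^c:=\overline a-b\eta.
\]
It is an alternative $^*$-algebra, and $\HH\eta$ is an ideal with zero square. \emph{For $n\geq2$, no $\OO_D$ has a universal Cauchy formula, of any depth.} Otherwise Lemma \ref{lem:identity} with $p=q=X$ would give $\sum_j(\Theta b_j)(M_j\eta)=\Theta\eta$ for all $\Theta\in\LL$. Here $M_j\eta\in\HH\eta$, by \eqref{eq:M}. The operator $\Theta:=L_iL_j-L_k$ maps $A$ into $\HH\eta$, so the left-hand side is zero. However, $\Theta\eta=-2k\eta\neq0$. \bs
\end{example}

\section{The octonionic case}\label{sec:oct}

\begin{assumption}
In this section $A=\oo$, with its usual conjugation.
\end{assumption}

\subsection{Schwarz formulas for stem functions}

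We consider representations of the form
\begin{equation}\label{eq:Schwarz}
F(z)=\sum_H\int_XQ^H(z,w)F_H(w)\,d\mu(w)\quad\text{for all $F\in\mc H_c(D)$ and $z\in D$.}
\end{equation}
Here $X\subset\partial D$ is compact, $\mu$ is a finite Borel measure on $X$ and, for each $H\in\pa(n)$, the stem functions $Q^H(\cdot,w)=(Q^H_K(\cdot,w))_K\in\mc H(D)$ form an admissible family.

\begin{lemma}\label{lem:Schwarz}
Let $n\geq1$.
\begin{itemize}
\item[$(\mr i)$] Every $D$ has a representation \eqref{eq:Schwarz} in which $Q^\emptyset_K=0$ for all $K\neq\emptyset$.
\item[$(\mr{ii})$] If $D=E_1\times\cdots\times E_n$ with $E_h\subset\C$, then $D$ has a representation \eqref{eq:Schwarz} in which $X=\partial E_1\times\cdots\times\partial E_n$ and $Q^H_K=0$ whenever $K\not\subset H$.
\end{itemize}
\end{lemma}
\begin{proof}
Let us prove $(\mr i)$. The maps $z\mapsto\overline z^H$ permute the connected components of $D$. Choose one point in the union of each orbit of components, and let $\zeta(z)$ be the point chosen for the orbit that contains $z$. The function $F_\emptyset\circ\zeta$ is locally constant and invariant under conjugations. Hence it is the $\emptyset$-component of an element $\Pi_0F$ of the closed subspace
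\[
\mc Y_0:=\{G\in\mc H(D):G_K=0\text{ for all }K\neq\emptyset\}.
\]
Put $\Pi_1F:=F-\Pi_0F$.

By the maximum principle, $|F_K|\leq\max_{\partial D}|F_K|$ on $D$. So $\Pi_0F$ is a continuous linear function of $F_\emptyset|_{\partial D}$. Let $m(F):=\max_{K\neq\emptyset}\max_{\partial D}|F_K|$. By \eqref{eq:CR}, each first derivative of $F_\emptyset$ is, up to sign, a first derivative of some $F_{\{h\}}$. By the interior estimates for harmonic functions, the gradient of $F_\emptyset$ is bounded on each compact subset of $D$ by a constant times $m(F)$. Every component of $D$ contains a point, independent of $F$, at which $(\Pi_1F)_\emptyset$ vanishes. A compact set $Z\subset D$ meets finitely many components, and it can be joined to these points by paths of bounded length inside a larger compact subset of $D$. Therefore $\sup_Z|\Pi_1F|\leq\kappa_Z\,m(F)$ for some constant $\kappa_Z$. Thus $\Pi_1F$ is a continuous linear function of $(F_K|_{\partial D})_{K\neq\emptyset}$.

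Apply Lemma \ref{lem:kernel} with $X=\partial D$ to these two maps, with targets $\mc Y_0$ and $\mc H(D)$. We obtain measures $\mu_0$ and $\mu_1$. Put $\mu:=\mu_0+\mu_1$ and multiply the kernels by the densities $d\mu_0/d\mu$ and $d\mu_1/d\mu$. The sum of the two formulas proves $(\mr i)$.

Let us prove $(\mr{ii})$. Write the elements of $\mc H_c(E_h)$ as pairs $(g_0,g_1)$, where $g_0$ is the even component. Point $(\mr i)$ for $E_h$ gives
\begin{equation}\label{eq:one}
g_r(z_h)=\sum_{s=0}^1\int_{\partial E_h}q^h_{r,s}(z_h,w_h)g_s(w_h)\,d\mu_h(w_h)\qquad(r=0,1),
\end{equation}
where $(q^h_{0,s},q^h_{1,s})$ is an admissible family in $\mc H(E_h)$ and $q^h_{1,0}=0$. Let $F\in\mc H_c(D)$ and $h\notin K$, and fix $z_l\in\cl(E_l)$ for all $l\neq h$. As a function of $z_h$, the pair $(F_K,F_{K\cup\{h\}})$ belongs to $\mc H_c(E_h)$. This follows from \eqref{eq:CR} if all the $z_l$ are interior points, and by uniform convergence in general. Applying \eqref{eq:one} in each variable in turn, we obtain \eqref{eq:Schwarz} with $\mu=\mu_1\times\cdots\times\mu_n$ and
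\[
\textstyle Q^H_K(z,w)=\prod_{h=1}^nq^h_{|K\cap\{h\}|,\,|H\cap\{h\}|}(z_h,w_h).
\]
The parity condition and equations \eqref{eq:CR} in the variable $z_h$ involve only the $h$-th factor. So each $Q^H$ is an admissible family in $\mc H(D)$. If $h\in K\setminus H$, then the $h$-th factor is zero.
\end{proof}

\subsection{Formulas of depth one and two}

\begin{lemma}\label{lem:realize}
Let $d\in\{1,2\}$. Suppose that $D$ has a representation \eqref{eq:Schwarz} in which $Q^H_K=0$ whenever $|H|+d\leq2$ and $|K|\geq2$. Then $\OO_D$ has a universal boundary formula of depth $d$. Its weights take values in $\{e_0,\ldots,e_7\}$, and $\xi$ takes values in finitely many sets $\phi_I(X)$.
\end{lemma}
\begin{proof}
For $x=\phi_I(z)\in\OO_D$ and $w\in X$, put
\[
\textstyle\Theta_H(x,w):=\sum_KQ^H_K(z,w)L_{I,K}\in\End(\oo).
\]
For each $a\in\oo$, the function $x\mapsto\Theta_H(x,w)a$ is induced by the stem function $Q^H(\cdot,w)a$. Let $f=\I(F)\in\mc A(\OO_D,\oo)$. Applying \eqref{eq:Schwarz} to the real coordinates of $F$ and using \eqref{eq:slice}, we get
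\begin{equation}\label{eq:operator}
f(x)=\sum_H\int_X\Theta_H(x,w)F_H(w)\,d\mu(w).
\end{equation}

Let $\mc N_H:=\mc V_{|H|}+\cdots+\mc V_{|H|+d}$. We claim that there are operators $R_{H,0},\ldots,R_{H,7}\in\mc N_H$ such that
\begin{equation}\label{eq:factor}
\textstyle\Theta_H(x,w)a=\sum_{j=0}^7\big(\Theta_H(x,w)e_j\big)(R_{H,j}a)\quad\text{for all $x$, $w$ and $a$.}
\end{equation}
If $|H|+d\geq3$, then $\mc N_H=\End(\oo)$ by Lemma \ref{lem:Clifford}, and we take $R_{H,j}a:=\langle e_j,a\rangle e_0$. If $|H|+d\leq2$, then $\Theta_H(x,w)$ is a left multiplication by hypothesis. In this case we take $R_{H,0}:=\id$ and $R_{H,j}:=0$ for $j\geq1$. This is allowed because $\id\in\mc V_k$ for every even $k$, and $d\geq1$.

Let $\Gamma$ be the finite set of pairs $(\nu,I')$ with $\nu\in\{e_0,\ldots,e_7\}^d$ and $I'\in\{\pm e_1,\ldots,\pm e_7\}^n$. The space $\mc N_H$ is spanned by the operators $L_{\nu_1}\cdots L_{\nu_d}L_{I',H}$ with $(\nu,I')\in\Gamma$. By \eqref{eq:rep}, $L_{I',H}F_H(w)$ is a fixed real linear combination of the values $f(\phi_{I''}(w))$, where $I''$ differs from $I'$ by signs. Hence there are real numbers $\gamma_{H,j}(\nu,I')$, independent of $f$ and $w$, such that
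\begin{equation}\label{eq:values}
\textstyle R_{H,j}F_H(w)=\sum_{(\nu,I')\in\Gamma}\gamma_{H,j}(\nu,I')\,L_{\nu_1}\cdots L_{\nu_d}f(\phi_{I'}(w)).
\end{equation}
Let $T:=X\times\Gamma$, with the product of $\mu$ and the counting measure. For $t=(w,\nu,I')$, put $\xi(t):=\phi_{I'}(w)$, $\nu_r(t):=\nu_r$ and
\[
\textstyle C(x,t):=\sum_H\sum_{j=0}^7\gamma_{H,j}(\nu,I')\,\Theta_H(x,w)e_j.
\]
This is a slice regular kernel. Equalities \eqref{eq:operator}, \eqref{eq:factor} and \eqref{eq:values} give \eqref{eq:universal}.
\end{proof}

\begin{theorem}\label{thm:oct}
Let $A=\oo$ and $n\geq2$.
\begin{itemize}
\item[$(\mr i)$] No $\OO_D$ has a universal Cauchy formula which has depth zero or is slicewise.
\item[$(\mr{ii})$] If $D=E_1\times\cdots\times E_n$ with $E_h\subset\C$, then $\OO_D$ has a universal boundary formula of depth one:
\[
f(x)=\int_TC(x,t)\big(\nu_1(t)f(\xi(t))\big)\,d\tau(t).
\]
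\item[$(\mr{iii})$] Every $\OO_D$ has a universal boundary formula of depth two:
\[
f(x)=\int_TC(x,t)\Big(\nu_1(t)\big(\nu_2(t)f(\xi(t))\big)\Big)\,d\tau(t).
\]
\end{itemize}
\end{theorem}
\begin{proof}
Point $(\mr i)$ follows from Theorem \ref{thm:char} and Examples \ref{ex:Sass}$(1)$. For $(\mr{ii})$, apply Lemma \ref{lem:realize} with $d=1$ to the representation of Lemma \ref{lem:Schwarz}$(\mr{ii})$. For $(\mr{iii})$, apply it with $d=2$ to the representation of Lemma \ref{lem:Schwarz}$(\mr i)$.
\end{proof}

\subsection{A domain requiring depth two}

\begin{theorem}\label{thm:polyhedron}
Let $A=\oo$, let $n\geq2$ and let
\[
D:=\{z\in\C^n:|z_1|<3,\ldots,|z_n|<3,\ |z_2(1-z_1^2)|<1\}.
\]
Then $\OO_D$ has no universal Cauchy formula of depth one.
\end{theorem}
\begin{proof}
Suppose that it has one, with weight $\nu$. For $m\geq1$, consider the real polynomials
\[
p(z_1):=\int_0^{z_1}(1-s^2)^m\,ds,\qquad q(z_2):=z_2^m.
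\]
Define $F$ and $M_{K,j}$ by \eqref{eq:F} and \eqref{eq:M}, with $b_j=e_j$. On the segment from $\alpha_1$ to $z_1=\alpha_1+i\beta_1$, the function $|1-s^2|=|1-s||1+s|$ is largest at $s=z_1$. Since $p(\alpha_1)$ is real, $|\IM p(z_1)|\leq|\beta_1||1-z_1^2|^m$. Therefore
\begin{equation}\label{eq:bounded}
|F_{\{1,2\}}|\leq3\quad\text{on }\cl(D).
\end{equation}

Fix $t$ and write $\xi(t)=\phi_I(w)$ with $w\in\cl(D)$. Then
\[
\textstyle L_{\nu(t)}L_{p(\xi_1(t))}L_{q(\xi_2(t))}=\sum_{K\subset\{1,2\}}F_K(w)L_{\nu(t)}L_{I,K}.
\]
The terms with $|K|\leq1$ belong to $\LL$, so the functional $\omega$ of \eqref{eq:omega} kills them. By \eqref{eq:bounded}, the value of $\omega$ on the whole sum has modulus at most $6|\nu(t)|$. Consequently, the real analytic function $v_m(z):=\omega(M_{\emptyset,0}(z))$ satisfies
\begin{equation}\label{eq:vm}
|v_m(z)|\leq6\,\sup_T|\nu|\int_T|g_{\emptyset,0}(z,t)|\,d\tau(t),
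\end{equation}
and the right-hand side does not depend on $m$. On the other hand, Lemmas \ref{lem:identity}, \ref{lem:Clifford} and \ref{lem:unique} give
\[
\partial_{\alpha_1}\partial_{\alpha_2}(v_m-F_\emptyset)=0\quad\text{on }D.
\]

Restrict these functions to the real points $(\alpha_1,\alpha_2,0,\ldots,0)$ of $D$, and put
\[
\delta(s):=(v_m-F_\emptyset)(1,s)-(v_m-F_\emptyset)(-1,s).
\]
This function is real analytic on $(-3,3)$. Since $D$ contains the real rectangle $[-1,1]\times(-1,1)$, we have $\delta'=0$ on $(-1,1)$. Hence $\delta$ is constant. The equality $\delta(2)=\delta(0)$ reads
\[
2^m\int_{-1}^1(1-s^2)^m\,ds=v_m(1,2)-v_m(-1,2)-v_m(1,0)+v_m(-1,0).
\]
By \eqref{eq:vm}, the right-hand side is bounded as $m\to\infty$. The left-hand side is at least $2^{m+1}/(m+1)$, because $1-s^2\geq1-|s|$ on $[-1,1]$. This contradiction ends the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm:char} settles the existence of formulas of depth zero, and of slicewise formulas, for all algebras, all domains and all $n\geq2$. For formulas of positive depth that are not slicewise, the answer depends both on the algebra (Example \ref{ex:none}) and on the domain (Theorems \ref{thm:oct} and \ref{thm:polyhedron}). We have not classified all the pairs $(A,D)$ that admit such a formula of a given depth. \bs
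\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} R.~H. Bruck and E. Kleinfeld, The structure of alternative division rings, \emph{Proc. Amer. Math. Soc.} 2 (1951), 878--890.

\bibitem{Bu1} L. Bungart, Holomorphic functions with values in locally convex spaces and applications to integral formulas, \emph{Trans. Amer. Math. Soc.} 111 (1964), 317--344.

\bibitem{Bu2} L. Bungart, Boundary kernel functions for domains on complex manifolds, \emph{Pacific J. Math.} 14 (1964), 1151--1164.

\bibitem{CKS} F. Colombo, R.~S. Krau{\ss}har and I. Sabadini, Octonionic monogenic and slice monogenic Hardy and Bergman spaces, arXiv:2311.07691.

\bibitem{CSS} F. Colombo, I. Sabadini and D.~C. Struppa, Slice monogenic functions, \emph{Israel J. Math.} 171 (2009), 385--403.

\bibitem{GS} G. Gentili and D.~C. Struppa, A new theory of regular functions of a quaternionic variable, \emph{Adv. Math.} 216 (2007), 279--301.

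\bibitem{Gh} R. Ghiloni, Slice Fueter-regular functions, \emph{J. Geom. Anal.} 31 (2021), 11988--12033.

\bibitem{GP11} R. Ghiloni and A. Perotti, Slice regular functions on real alternative algebras, \emph{Adv. Math.} 226 (2011), 1662--1691.

\bibitem{GP12} R. Ghiloni and A. Perotti, Slice regular functions of several Clifford variables, \emph{AIP Conf. Proc.} 1493 (2012), 734--738.

\bibitem{GP13} R. Ghiloni and A. Perotti, Volume Cauchy formulas for slice functions on real associative $^*$-algebras, \emph{Complex Var. Elliptic Equ.} 58 (2013), 1701--1714.

\bibitem{GP} R. Ghiloni and A. Perotti, Slice regular functions in several variables, \emph{Math. Z.} 302 (2022), 295--351. Section numbers refer to the preprint arXiv:2007.14925.

\bibitem{Gl} A.~M. Gleason, The abstract theorem of Cauchy--Weil, \emph{Pacific J. Math.} 12 (1962), 511--525.

\bibitem{Hi} D. Hinrichsen, Randintegrale und nukleare Funktionenr\"aume, \emph{Ann. Inst. Fourier} 17 (1967), 225--271.

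\bibitem{RY} G. Ren and T. Yang, Slice regular functions of several octonionic variables, arXiv:1812.04499.

\bibitem{Sch} R.~D. Schafer, \emph{An Introduction to Nonassociative Algebras}, Academic Press, New York, 1966.

\bibitem{XDW} Z. Xu, C. Ding and H. Wang, Monogenic functions over real alternative $^*$-algebras: the several hypercomplex variables case, arXiv:2506.08307.

\bibitem{XS} Z. Xu and I. Sabadini, Generalized partial-slice monogenic functions: the octonionic case, arXiv:2503.12409.

\end{thebibliography}

\end{document}
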